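\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bM}{\mathbf M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\lk}{lk}

\title{On the integral Hodge lattice of a Fermat variety}
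\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the integral Hodge conjecture for Fermat varieties of degree~$m$
prime to~$6$ and dimension $n\le2p-4$, where $p$ is the least prime divisor
of~$m$, leaving out the case $n=6$, $35\mid m$. The generators are explicit.
Linear subspaces and Aoki's cycles do not suffice; the missing classes come
from the cokernel of a difference operator at a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is~$\C$, and homology is taken with coefficients in~$\Z$.

\subsection{Statement of the problem}\label{s.problem}
The \emph{Fermat variety} $\Phi^n_m\subset\PP^{n+1}$ is the hypersurface
\[
x_0^m+\dots+x_{n+1}^m=0.
\]
For $n$ even, let $\Hdg(\Phi^n_m)\subset H_n(\Phi^n_m)$ be the lattice of
classes of Hodge type $(n/2,n/2)$. The \emph{integral Hodge conjecture}
for~$\Phi^n_m$ asserts that this lattice is spanned by algebraic cycles.
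(Outside the middle dimension, the homology is spanned by linear subspaces and
linear sections.) Our aim is to find the cycles.

Over~$\Q$, the conjecture was proved by Ran~\cite{Ran} and
Shioda~\cite{Shioda} for $m$ prime and by Aoki~\cite{Aoki2} for prime powers;
see~\cite{MMRV} for further degrees. For all~$m$ it follows from the recent
preprint~\cite{OpenAI} on abelian varieties with complex multiplication. These
results do not determine the index of the algebraic classes in the Hodge
lattice. For surfaces the index is~$1$, and Degtyarev showed
in~\cite{Deg1,Deg2} that the obvious curves generate the Picard group of
Fermat surfaces of degree prime to~$6$ and of several classes of their
quotients. We shall see that from dimension~$4$ on the classical cycles are no
longer enough.

Let $m>1$ be odd, and let $o:=(1:-1)\in\Phi^0_m$. The join of a cycle~$Z$
in~$\Phi^k_m$ with~$o$ is a cycle $CZ$ in~$\Phi^{k+2}_m$, the \emph{cone}
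over~$Z$. The \emph{descendants} of~$Z$ are the cycles obtained from it by
taking cones, permuting the coordinates, and multiplying them by $m$-th roots
of unity. The descendants of~$o$ are called \emph{standard subspaces}.

A prime $q\mid m$ is \emph{admissible} if $5\le q<m$ and $\gcd(q^2-1,m)=1$.
If $m$ is composite and prime to~$6$, with least prime divisor~$p$, then every
prime divisor $q\le2p-3$ is admissible. For an admissible prime, put
\begin{equation}\label{eq.notation}
q=2r+1,\quad d:=m/q,\quad\omega:=e^{2\pi i/m},\quad\zeta:=\omega^q,\quad
\rho:=q^{-1/d}.
\end{equation}

\begin{definition}\label{def.cycles}
An admissible prime~$q$ gives rise to two $r$-cycles in~$\Phi^{2r}_m$.
\begin{enumerate}
\item \emph{Aoki's cycle} $A_q$, see~\cite{Aoki2}, is given by
\[
x_1^{jd}+\dots+x_q^{jd}=0\quad(1\le j\le r),\qquad x_1\cdots x_q+\rho x_0^q=0.
\]
\item Let $V\subset\PP^{q+2}$, with coordinates
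$x_0,\dots,x_q,\sigma_1,\sigma_2$, be given by
\[
\sum_{i=0}^qx_i^m=0,\qquad
\sum_{i=0}^qx_i^{jd}=\sigma_1^{jd}+\sigma_2^{jd}\quad(1\le j\le r).
\]
Introduce the following forms of degree $q+1$:
\[
a(\sigma):=\prod_{i=0}^q(\sigma-x_i),\qquad
b(\sigma_1,\sigma_2):=\rho(\sigma_1-\sigma_2)\prod_{j=-r}^r(\sigma_1+\omega^j\sigma_2).
\]
On the homogeneous coordinate ring of~$V$, the $\C[x]$-linear operator
\[
g\longmapsto a(\sigma_1)\,g(\zeta\sigma_1,\sigma_2)
-a(\sigma_2)\,g(\sigma_1,\zeta^{-1}\sigma_2)-b(\sigma_1,\sigma_2)\,g
\]
has a graded cokernel, which defines a coherent sheaf~$\cF$
on~$\Phi^{2r}_m$. We let $W_q$ be an integral cycle whose class is $12$ times
the $r$-dimensional component of $\ch(\cF)\operatorname{td}(\Phi^{2r}_m)$.
Such a cycle exists, see \S\ref{s.conventions}.
\end{enumerate}
\end{definition}

\subsection{Principal results}\label{s.results}
In all statements, $n\ge2$ is even.

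\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Let $m>1$ be prime to~$6$, and let $p$ be its least prime divisor. Assume that
$n\le2p-4$, and that $n\ne6$ if $35\mid m$. Then the integral Hodge conjecture
holds for~$\Phi^n_m$. More precisely, $\Hdg(\Phi^n_m)$ is generated by the
standard subspaces and the descendants of $A_q$ and~$W_q$, where $q\ne m$ runs
over the prime divisors of~$m$ not exceeding $n+1$.
\end{theorem}

\begin{addendum}[see \S\ref{proof.addendum}]\label{ad.necessary}
If, in Theorem~\ref{th.main}, $m$ is composite and $n\ge p-1$, then the
standard subspaces and the descendants of Aoki's cycles~$A_q$ generate a proper
sublattice of $\Hdg(\Phi^n_m)$.
\end{addendum}

\begin{corollary}
The integral Hodge conjecture holds for all Fermat fourfolds of degree prime
to~$6$, in dimensions $n\le10$ for all degrees prime to~$30$, and in
dimensions $n\le18$ for all degrees prime to~$210$.\qed
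\end{corollary}

For $n=2$, Theorem~\ref{th.main} is the theorem of~\cite{Deg1}, which answered
a question of Aoki and Shioda~\cite{AS}; the degrees $m\le100$ had been treated
in~\cite{SSvL}. In higher dimensions, finitely many pairs $(n,m)$, including
the quartic and quintic fourfolds, were checked by computer in~\cite{DS,AMV}.
In these cases the standard subspaces span the Hodge classes over~$\Q$. By
Aoki~\cite{Aoki1}, for a composite $m\ne4$ this happens only if $p>n+2$.

The geometric part of Theorem~\ref{th.main} is the following statement, in
which the dimension is not restricted.

\begin{theorem}[see \S\ref{proof.primitive}]\label{th.primitive}
Let $m$ be odd. Each of the following collections generates a primitive
sublattice of $H_n(\Phi^n_m)$\textup:
\begin{enumerate}
\item the standard subspaces\textup;
\item the standard subspaces and the descendants of $A_q$ and~$W_q$, for any
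one admissible prime~$q$.
\end{enumerate}
\end{theorem}

Item~(1) is the odd degree case of a conjecture of Degtyarev and
Shimada~\cite{DS}, and it is the first step of the proof. Most of the work goes
into item~(2). Roughly speaking, the eigencomponent of Aoki's cycle with
eigenvalue $s\ne1$, $s^d=1$, has to be divided by $(1-s)(1-s^{q+1})$, and the
sheaf~$\cF$ performs this division algebraically, see
Proposition~\ref{prop.W}.

The arithmetic part is Theorem~\ref{th.weights}, which lists the Hodge
characters in the range of Theorem~\ref{th.main}. We do not settle the integral
Hodge conjecture for all Fermat varieties; some cases that remain are indicated
in \S\ref{s.limits}.

\subsection{Contents of the paper}
In \S\ref{S.prelim} we describe the polynomial functions of roots of unity that
are supported on a single weight. In \S\ref{S.topology} homology classes are
converted into such functions, and Aoki's cycles are computed. The
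sheaf~$\cF$ is studied in \S\ref{S.sheaf}, and the Hodge characters are
classified in \S\ref{S.weights}. These ingredients are put together in
\S\ref{S.proofs}, and \S\ref{S.examples} contains examples.

\section{Preliminaries}\label{S.prelim}

\subsection{Conventions}\label{s.conventions}
From now on $m$ is odd. We write $\mu_k$ for the group of $k$-th roots of
unity, $\mu^*:=\mu_m\smallsetminus1$, and $\varphi(t):=(t^m-1)/(t-1)$. The
elements of the ring
\[
\Lambda_N:=\Z[t_1,\dots,t_N]/(\varphi(t_1),\dots,\varphi(t_N))
\]
are regarded as functions on $(\mu^*)^N$. The points
$\alpha=(\alpha_i)$ of this set are called \emph{characters}. When the
variables correspond to projective coordinates, they are numbered in the same
way as the coordinates.

The hyperplane class is denoted by~$h$. For a coherent sheaf~$\cG$ on a
quasi-projective scheme~$Y$, let $\Td(\cG)\in\CH_*(Y)\otimes\Q$ be its
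Riemann--Roch class, with components $\Td_k$; see~\cite[\S18.3]{Fulton}. It is
additive and commutes with restriction to open subsets and with proper
push-forward of Grothendieck groups. If $Y$ is a local complete intersection
and $\cG$ is locally free, then
$\Td(\cG)=\ch(\cG)\operatorname{td}(T_Y)\cap[Y]$, where $T_Y$ is the virtual
tangent bundle. For $Y$ open in a complete intersection,
$\operatorname{td}(T_Y)$ is a polynomial in~$h$.

Suppose that $Y$ is projective and the support of~$\cG$ has dimension at most
$r+2$. In the Grothendieck group, $\cG$ is an integral combination of direct
images of the structure sheaves of smooth projective varieties of dimension at
most $r+2$. The Todd polynomials of degree at most~$2$ have denominators
dividing~$12$. Hence $12\Td_r(\cG)$ is represented by an integral cycle. This
applies to~$\cF$, since $\dim V=r+2$, see \S\ref{s.V}.

\subsection{Weights}\label{s.weights}
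A \emph{weight} is a function $\lambda\colon\mu^*\to\Z$ with
$\lambda(t^{-1})=-\lambda(t)$. Its \emph{length} is
$|\lambda|:=\frac12\sum_t|\lambda(t)|$. Let $[t]$ be the weight equal to~$1$
at~$t$, to~$-1$ at~$t^{-1}$, and to~$0$ elsewhere. The weight of a
character~$\alpha$ is $\sum_i[\alpha_i]$; its length is the number of entries
that remain after all pairs $t,t^{-1}$ have been deleted. For a function~$f$ on
characters, $f_\lambda$ is the function equal to~$f$ on the characters of
weight~$\lambda$ and to~$0$ on the others.

Put $B(e^{2\pi ix}):=x-\frac12$ for $0<x<1$. We call $\lambda$ a \emph{Hodge
weight} if
\begin{equation}\label{eq.Hodge}
\sum_{t\in\mu^*}\lambda(t)B(t^k)=0\quad\text{for all $k\in(\Z/m)^\times$}.
\end{equation}
For a prime $q\mid m$ and $s\in\mu_{m/q}\smallsetminus1$, the \emph{standard
weight}
\[
\lambda_{q,s}:=[s^{-1}]+\sum_{t^q=s}[t]
\]
is a Hodge weight, because $\sum_{t^q=s}B(t)=B(s)$. Its length is $q+1$, unless
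$s^{q-1}=1$, in which case it is $q-1$.

If $q$ is admissible and fixed, we abbreviate $\lambda_s:=\lambda_{q,s}$. Then
\[
C_s:=\{s^{-1}\}\cup\{t\mid t^q=s\}
\]
consists of $q+1$ distinct elements, no two of which are mutually inverse. Thus
the characters of weight~$\lambda_s$ with $q+1$ entries are the orderings
of~$C_s$.

\subsection{Elementary operators}\label{s.operators}
Let $O$ be the localization of $\Z[\omega]$ at a maximal ideal~$\fp$. Put
$M_N:=\Lambda_N\otimes O$, and let $M_N(\lambda)\subset M_N$ consist of the
functions supported on the characters of weight~$\lambda$. Fix $c\in M_2(0)$
such that each value $c(t,t^{-1})$ is a unit multiple of $\varphi'(t)$; we will
use the element given by Lemma~\ref{lem.kappa}(3).

An \emph{elementary operator} $M_k\to M_N$ is an $O$-linear combination of
compositions of multiplications by the variables, permutations of the
variables, and maps $f\mapsto f\otimes c$. Such an operator acts on arbitrary
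functions, and it commutes with $f\mapsto f_\lambda$.

For a subset $C\subset\mu^*$ with $k$ elements, let
\[
v_C:=\prod_{i<j}(t_i-t_j)\cdot\prod_{i=1}^k\;\prod_{u\in\mu^*\smallsetminus C}(t_i-u)\in M_k.
\]
This function is antisymmetric and supported on the orderings of~$C$. If
$\Delta(C)$ is the Vandermonde determinant of~$C$, the nonzero values
of~$v_C$ are
\begin{equation}\label{eq.vC}
\pm\Delta(C)^{-1}\prod_{u\in C}\varphi'(u).
\end{equation}
The \emph{columns} of a weight~$\lambda$ are the sets $\{t\mid\lambda(t)\ge k\}$,
$k\ge1$. Let $v_\lambda\in M_{|\lambda|}(\lambda)$ be the tensor product of the
functions $v_C$ over the columns. In particular, $v_0=1\in M_0$.

\begin{proposition}\label{prop.weight}
Each element of $M_N(\lambda)$ has the form $Ev_\lambda$ for an elementary
operator~$E$.
\end{proposition}

The induction below is similar to the one used by Garsia and
Procesi~\cite{GP} for orbits of the symmetric group.

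\begin{proof}
We use induction on~$N$, for all weights at once; the case $N=0$ is trivial.
Order $\mu^*=\{u_1,\dots,u_{m-1}\}$ so that $\lambda(u_j)$ is non-increasing.
Suppose that $f\in M_N(\lambda)$ vanishes whenever its last argument is~$u_j$
with $j>i$. It is enough to subtract from~$f$ an element of the form
$Ev_\lambda$ so that the same holds for $j\ge i$.

Put $u:=u_i$ and $\lambda':=\lambda-[u]$. As a polynomial in~$t_N$, the
element~$f$ is divisible by $\prod_{j>i}(t_N-u_j)$. By the induction
hypothesis,
\[
f(\,\cdot\,,u)=\prod_{j>i}(u-u_j)\cdot E'v_{\lambda'}
\]
with $E'$ elementary. Let $U:=\{u_j\mid\lambda(u_j)<\lambda(u)\}$. We claim that
there is an element $w\in M_{|\lambda'|+1}$, obtained from~$v_\lambda$ by an
elementary operator, such that
\begin{equation}\label{eq.w}
w(\,\cdot\,,u')=0\quad(u'\in U),\qquad
w(\,\cdot\,,u)=\text{unit}\cdot\prod_{u'\in U}(u-u')\cdot v_{\lambda'}.
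\end{equation}
Granting this, multiply~$w$ by the factors $t-u_j$ with $j>i$, $u_j\notin U$,
where $t$ is the last variable, and apply~$E'$ to the other variables. Up to a
unit, the result is the element to be subtracted.

If $\lambda(u)>0$, then $C:=\mu^*\smallsetminus U$ is a column of~$\lambda$, and
$\lambda'$ is obtained by removing $u$ from this column. Take for~$w$ the
function~$v_\lambda$ with one of the variables of~$v_C$ placed last. Then
\eqref{eq.w} is immediate from the definition of~$v_C$.

If $\lambda(u)\le0$, then $C:=U^{-1}$ is a column of~$\lambda$, possibly empty,
and $\lambda'$ is obtained by adding $u^{-1}$ to it. With $k:=|C|$, replace the
factor~$v_C$ of~$v_\lambda$ by
\[
\sum_{j=0}^k(-1)^jv_C(t_0,\dots,\widehat{t_j},\dots,t_k)\,c(t_j,t).
\]
For fixed~$t$, this sum is antisymmetric and supported on the orderings of the
multiset $C\cup\{t^{-1}\}$. So it vanishes for $t\in U$, and for $t=u$ it is a
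multiple of $v_{C\cup\{u^{-1}\}}$. By~\eqref{eq.vC}, the coefficient is a unit
times $\prod_{y\in C}(u^{-1}-y)$. This gives~\eqref{eq.w}.
\end{proof}

\section{The topology of a Fermat variety}\label{S.topology}

We need a version of Pham's description of the homology that is well adapted to
cones. It is obtained from linking numbers in the sphere; \emph{cf.}\
\cite{DS} for the usual version and \cite{BvS} for linking numbers of cycles on
a hypersurface singularity.

\subsection{The homomorphism~$\kappa$}\label{s.kappa}
Let $n\ge0$ be even, $N:=n+2$, and $\Phi:=\Phi^n_m$. In the unit sphere
of~$\C^N$, consider the Milnor fiber $F:=\{\sum x_i^m\in\R_{\ge0}\}$. It is a
compact manifold whose boundary~$K$ is a circle bundle over~$\Phi$,
see~\cite{Milnor}. Let $t_i$ act by $x_i\mapsto\omega x_i$. Let
$L\subset\C$ be the oriented broken line formed by the rays $\R_{\ge0}$ and
$\omega\R_{\ge0}$, and let $S\subset F$ be the sphere cut out by~$L^N$. By
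Pham's theorem~\cite{Pham}, $F$ is homotopy equivalent to a wedge of
$(N-1)$-spheres, and $H_{N-1}(F)$ is the free $\Lambda_N$-module generated
by~$S$.

For a class $z\in H_n(\Phi)$, let $\hat z\in H_{N-1}(K)$ be its preimage. Define
\[
\kappa\colon H_n(\Phi)\to\Lambda_N\quad\text{by}\quad
\hat z=\kappa(z)S\ \text{ in }H_{N-1}(F).
\]

\begin{lemma}\label{lem.kappa}
The homomorphism~$\kappa$ has the following properties.
\begin{enumerate}
\item It commutes with the~$t_i$, and with each permutation of the coordinates
up to the sign of the permutation. Each $\kappa(z)$ is supported on the
characters with $\prod\alpha_i=1$.
\item If $n\ge2$, its kernel is $\Z h^{n/2}$.
\item The function $c:=\kappa(o)$ has weight~$0$, and $c(t,t^{-1})/\varphi'(t)$
is a root of unity. One has $\kappa(CZ)=\pm\kappa(Z)\otimes c$.
\item If $Z,Z'\subset\Phi$ are disjoint algebraic cycles of dimension $n/2$,
then
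\[
\sum_\alpha\kappa(Z)(\alpha)\,\overline{\kappa(Z')(\alpha)}\prod_i(1-\alpha_i)
=\pm m^N\deg Z\deg Z',
\]
the sign depending only on~$N$ and~$m$.
\item If $z\in\Hdg(\Phi)$ and $\kappa(z)_\lambda\ne0$, then $\lambda$ is a Hodge
weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A permutation acts on the orientation of~$L^N$ by its sign, and $\prod t_i$
acts trivially on~$\Phi$.

(2) By the Gysin sequence, the kernel of $z\mapsto\hat z$ is
$h\cap H_{n+2}(\Phi)=\Z h^{n/2}$. The map $H_{n+1}(K)\to H_{n+1}(F)$ is
injective, since $H_{n+2}(F,K)=H^n(F)=0$.

(3) Let $\iota$ be the antipodal map. Since $m$ is odd, $\iota S$ and its
translates are disjoint from~$F$. The broken lines $L$ and $\iota\omega^kL$ meet
only at the origin. Their ends interlace for exactly two consecutive values
of~$k$, giving intersection numbers $1$ and~$-1$. Linking numbers in the sphere
are intersection numbers of the cones. Hence, summing over $g\in\mu_m^N$,
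\[
\Theta:=\sum_g\lk(S,\iota gS)\,g=\pm\prod_it_i^e(1-t_i),\qquad
\sum_g\lk(\hat z,\iota gS)\,g=\kappa(z)\Theta
\]
for some integer~$e$. For $z=o$ and $g=t_1^kt_2^l$, the linking number is, up to
a fixed sign, the intersection number of $\omega^kL$ and $\iota\omega^lL$. Thus
\[
c\,\Theta=\pm t_2^e(1-t_2)\sum_k(t_1t_2)^k,
\]
and $c(t,t^{-1})$ is a root of unity times $m/(1-t)$. The last assertion holds
because $\widehat{CZ}$ is the join of $\hat Z$ and~$\hat o$, and the join of two
Milnor fibers lies in the Milnor fiber.

(4) The cones over $Z$ and~$Z'$ meet only at the origin, with multiplicity
$\deg Z\deg Z'$, and this number is $\pm\lk(\hat Z,\hat Z')$. The cycle
$\hat Z'=\iota\hat Z'$ is homologous to $\iota\kappa(Z')S$ in~$\iota F$. Using a
collar of~$K$, we can make the homology disjoint from~$\hat Z$. So the linking
number is the standard scalar product of $\kappa(Z)\Theta$ with any lift of
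$\kappa(Z')$ to the group ring of~$\mu_m^N$. Apply Parseval's identity and~(1).

(5) By the description of the Hodge decomposition of~$\Phi$,
see~\cite[Theorem~I]{Shioda}, a rational Hodge class can have a nonzero
component at $\alpha\in(\mu^*)^N$ only if $\sum_iB(\alpha_i^k)=0$ for all
$k\in(\Z/m)^\times$. This is~\eqref{eq.Hodge}.
\end{proof}

By (1) and~(3), the images under~$\kappa$ of the descendants of a cycle~$Z$ span
over~$O$ the set of all $E\kappa(Z)$ with $E$ elementary.

\subsection{Aoki's cycles}\label{s.Aoki}
Fix an admissible prime~$q$ and use the notation~\eqref{eq.notation}. For
$0\le\nu\le q$ and $e\in\Z/d$, let $A_\nu(e)\subset\Phi^{2r}_m$ be the
complete intersection
\[
\sum_{i\ne\nu}x_i^{jd}=0\quad(1\le j\le r),\qquad
\prod_{i\ne\nu}x_i+\rho\zeta^ex_\nu^q=0.
\]
These are descendants of Aoki's cycle.

\begin{lemma}\label{lem.Aoki}
The function $\kappa(A_\nu(e))$ is supported on the orderings~$\alpha$ of the
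sets~$C_s$, $s\in\mu_d\smallsetminus1$, such that $\alpha_\nu=s^{-1}$. At such a
character,
\[
\kappa(A_\nu(e))=s^e\kappa(A_\nu(0)),\qquad
|\kappa(A_\nu(0))|^2=\frac{m^{2q}q^{2-q}}{|1-s|^2}.
\]
\end{lemma}

\begin{proof}
Let $\nu=0$. The cycle $A_0(e)$ is invariant under $t_i^qt_j^{-q}$ for
$i,j\ge1$ and under the permutations of $x_1,\dots,x_q$. By
Lemma~\ref{lem.kappa}(1), on its support $\alpha_1,\dots,\alpha_q$ are the $q$
distinct roots of some~$s$, and $\alpha_0=s^{-1}$. Since
$A_0(e)=t_1^{qe}A_0(0)$, the first formula follows.

Let $y_1,\dots,y_q$ be the elementary symmetric functions of
$x_1^d,\dots,x_q^d$. By Newton's formula,
\[
\sum_{i=0}^qx_i^m=x_0^m+qy_q+\sum_{j=1}^ry_jy_j',\qquad
y_j'\equiv-qy_{q-j}\bmod(y_1,\dots,y_r).
\]
The first $r$ equations of $A_0(e)$ are equivalent to $y_1=\dots=y_r=0$. Replace
them, one at a time, by $y_j'=0$, and call the result $A'(e)$. At each step the
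sum of the old and new cycles is a complete intersection in~$\Phi^{2r}_m$.
Hence $\kappa(A'(e))=(-1)^r\kappa(A_0(e))$.

For $e\ne0$, the cycles $A_0(0)$ and $A'(e)$ are disjoint, and the product of
their degrees is $D:=(q-1)!\,d^{q-1}q^2$. Let $a_s$ be the absolute value in the
statement. Lemma~\ref{lem.kappa}(4) gives
\[
q!\sum_{s\ne1}a_s^2\,|1-s|^2s^{-e}=\pm m^{q+1}D\quad\text{for all $e\ne0$},
\]
with a fixed sign. The left hand side has mean value zero on~$\Z/d$. Fourier
inversion yields $q!\,a_s^2|1-s|^2=m^{q+1}D$, as required.
\end{proof}

\section{The sheaf~$\cF$}\label{S.sheaf}

Throughout this section, $q$ is an admissible prime, $\Phi:=\Phi^{2r}_m$, and
$A(e):=\sum_\nu A_\nu(e)$. Note that $\eta:=\zeta^{q+1}$ is a primitive $d$-th
root of unity.

\begin{proposition}\label{prop.W}
The function $\kappa(W_q)$ is supported on the weights $0$ and~$\lambda_s$,
$s\in\mu_d\smallsetminus1$, and
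\[
\kappa(W_q)_{\lambda_s}=-\frac{12(s+s^{q+1})}{(1-s)(1-s^{q+1})}\,
\kappa(A(0))_{\lambda_s}.
\]
\end{proposition}

We will realize $\cF$ as one of the $d^2$ isotypical summands of the direct
image of a sheaf on~$V$. In nonzero weight, the sum of their classes vanishes,
whereas the differences are computed on the divisors $\sigma_1=0$
and~$\sigma_2=0$.

\subsection{A matrix factorization}\label{s.matrix}
Let $H\subset\PP^{3d-1}$ be the hypersurface
\[
\prod_ia_i-\prod_ja_j'-\prod_kb_k=0,\qquad i,j,k\in\Z/d,
\]
and let $H^\circ$ be its smooth locus. Consider the $(d^2\times d^2)$-matrix
acting on functions on $(\Z/d)^2$ by
\[
(\bM f)(i,j)=a_if(i+1,j)-a_j'f(i,j-1)-\eta^jb_{i-j}f(i,j).
\]
Factoring a sum of products by means of operators that commute up to a root of
unity is a classical device, see~\cite{HUB}. For Chern characters of matrix
factorizations of the Fermat polynomial, see also~\cite{FK}.

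\begin{lemma}\label{lem.H}
The cokernel of~$\bM$ is a vector bundle on~$H^\circ$. The group
$\CH^1(H^\circ)$ is generated by~$h$, and $\CH^2(H^\circ)$ is generated by the
linear spaces
\[
L_{ijk}:=\{a_i=a_j'=b_k=0\}.
\]
\end{lemma}

\begin{proof}
Divide the row $(i,j)$ by~$\eta^j$ and write the result as $X+Y-Z$, following
the three terms above. Then $YX=\eta XY$. As $\eta$ is primitive and $d$ is odd,
\[
(X+Y)^d=X^d+Y^d=\prod a_i-\prod a_j'.
\]
The operator $X+Y$ shifts the index $k=i-j$ by one, and $Z$ is the
multiplication by~$b_k$. Hence $U:=Z^{-1}(X+Y)$ satisfies
$U^d=(X+Y)^d\big/\prod b_k$. The matrix $\prod b_k\cdot\sum_{l=0}^{d-1}U^lZ^{-1}$
has polynomial entries, and its product with $X+Y-Z$ is the equation of~$H$
times the identity. So the cokernel is a maximal Cohen--Macaulay sheaf on~$H$,
and it is locally free on~$H^\circ$.

The subset $\prod b_k\ne0$ of~$H$ is open in an affine space: solve for~$b_0$.
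Its complement is the union of the hyperplane sections $b_k=0$, which are
reduced and irreducible. In each of them, the subset $\prod a_j'\ne0$ is again
open in an affine space, with complement $\bigcup_{i,j}L_{ijk}$. The statement
on the Chow groups follows from the localization sequence.
\end{proof}

\subsection{The variety~$V$}\label{s.V}
Put $\bar x:=x_0\cdots x_q$. Let $D_k:=V\cap\{\sigma_k=0\}$ and
$\Sigma:=D_1\cap D_2\cap\{\bar x=0\}$. The equations of~$V$ together with
$\sigma_1,\sigma_2,\bar x$ form a regular sequence, because the first $q$ power
sums and the product of $q+1$ variables do. Thus $V$, $D_k$, $D_1\cap D_2$,
and~$\Sigma$ are complete intersections of dimensions $r+2$, $r+1$, $r$,
and~$r-1$. Since $r\ge2$, the projection $\pi\colon V\to\Phi$ is everywhere
defined and finite.

Put $\tau_k:=\sigma_k^d$ and $P(T):=\prod_i(T-x_i^d)$. On~$V$, the series
\[
\frac{\prod_i(1-x_i^du)}{(1-\tau_1u)(1-\tau_2u)}
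\]
is $1+O(u^{r+1})$. As $2(r+1)>q$, its coefficient of~$u^q$ equals that of its
logarithm, which is $(\tau_1^q+\tau_2^q)/q$. Therefore
\begin{equation}\label{eq.P}
P(T)=(T-\tau_1)(T-\tau_2)Q(T)+q^{-1}(\tau_1^q+\tau_2^q)T+c_0,\qquad
\deg(Q-T^{q-1})<r,
\end{equation}
where $c_0$ does not depend on~$T$. The cone over~$V$ is finite over the affine
space of the parameters $\tau_1,\tau_2,Q,c_0$. By~\eqref{eq.P},
\begin{equation}\label{eq.three}
P(\tau_1)-P(\tau_2)=q^{-1}(\tau_1-\tau_2)(\tau_1^q+\tau_2^q).
\end{equation}
Substitute
\[
a_i:=a(\zeta^i\sigma_1),\qquad a_j':=a(\zeta^j\sigma_2),\qquad
b_k:=b(\zeta^k\sigma_1,\sigma_2).
\]
Then $\prod a_i$, $\prod a_j'$, and $\prod b_k$ are the three terms
of~\eqref{eq.three}. The $q+1$ roots $\sigma_1/\sigma_2$ of~$b$ have distinct
$d$-th powers. Hence, outside $D_1\cap D_2$, at most one~$b_k$ vanishes. On
$D_1\cap D_2$, all $a_i$ are equal to~$\bar x$. It follows that the substitution
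defines a morphism
\[
\psi\colon V\smallsetminus\Sigma\to H^\circ.
\]
Let $\cE$ be the cokernel of
$\bM\colon\cO_V(-q-1)^{d^2}\to\cO_V^{d^2}$. By Lemma~\ref{lem.H}, it is locally
free outside~$\Sigma$.

Since $\eta^jb_{i-j}=b(\zeta^i\sigma_1,\zeta^j\sigma_2)$, the matrix~$\bM$
preserves the decomposition of $\pi_*\cO_V^{d^2}$ into the subsheaves formed by
the sections
\[
f(i,j)=\zeta^{-\beta i-\gamma j}g(\zeta^i\sigma_1,\zeta^j\sigma_2),\qquad
g\in\pi_*\cO_V,
\]
one for each pair $\beta,\gamma\in\Z/d$. Accordingly,
$\pi_*\cE=\bigoplus\cF_{\beta,\gamma}$, and $\cF_{0,0}=\cF$. Multiplication
by~$\sigma_1$ raises~$\beta$ by one, and multiplication by~$\sigma_2$
raises~$\gamma$ by one.

For a coherent sheaf~$\cG$ on~$\Phi$, put
\[
\br\cG:=\kappa(\Td_r\cG)\in\Lambda_{q+1}\otimes\Q.
\]
This class is additive, and it is not affected by sheaves supported
on~$\pi(\Sigma)$. By the Lefschetz hyperplane theorem, $\kappa$ kills $h\cap z$ for
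every $z\in H_{2r+2}(\Phi)$. Hence $\br\cG=\br{\cG(1)}$, and all terms divisible
by~$h$ can be dropped from the Riemann--Roch formula.

\subsection{The sum}\label{s.sum}

\begin{lemma}\label{lem.sum}
The function $\sum_{\beta,\gamma}\br{\cF_{\beta,\gamma}}$ is supported on
weight~$0$.
\end{lemma}

\begin{proof}
By Riemann--Roch and Lemma~\ref{lem.H}, this sum is a rational combination of
the functions $\kappa(\pi_*\psi^*[L_{ijk}])$.

On $\psi^{-1}(L_{ijk})$, the numbers $\tau_1,\tau_2$ are nonzero roots of~$P$,
and either $\tau_1=\tau_2$ or $\tau_1^q+\tau_2^q=0$. Thus $\tau_2$ and~$c_0$ are
determined by~$\tau_1$ up to finitely many choices, and this preimage has
dimension at most~$r$. Furthermore,
\[
P'(\tau_1)=(\tau_1-\tau_2)Q(\tau_1)+q^{-1}(\tau_1^q+\tau_2^q)
\]
is nonzero for general~$Q$, and so is $P'(\tau_2)$. So $\tau_1$ and~$\tau_2$ are
simple roots of~$P$ outside a subset of dimension less than~$r$.

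Near the points in question only one of the factors~$b_k$ vanishes, and
$L_{ijk}$ is cut out in~$H$ by the two equations $a_i=a_j'=0$. Since $V$ is
Cohen--Macaulay, $\psi^*[L_{ijk}]$ is the fundamental cycle of the
scheme-theoretic preimage. The roots being generically simple, it is the sum,
over all pairs $\nu,\nu'$, of the fundamental cycles of the schemes
\[
\{\zeta^i\sigma_1=x_\nu,\ \zeta^j\sigma_2=x_{\nu'},\ b_k=0\}\subset
V\smallsetminus\Sigma.
\]
Such a scheme is invariant under the permutations of the coordinates $x_l$,
$l\ne\nu,\nu'$, and under the multiplication of any one of them by~$\zeta$. By
Lemma~\ref{lem.kappa}(1), at a character~$\alpha$ in the support of its class,
the corresponding entries~$\alpha_l$ are pairwise distinct nontrivial $q$-th
roots of unity. There are only $q-1$ such roots. Hence $\nu\ne\nu'$, all these
roots occur, and $\alpha_\nu\alpha_{\nu'}=1$. Thus $\alpha$ has weight~$0$.
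\end{proof}

\subsection{The differences}\label{s.differences}

\begin{lemma}\label{lem.differences}
The functions $\br{\cF_{\beta,\gamma}}-\br{\cF_{\beta,\gamma-1}}$ and
$\br{\cF_{\beta,\gamma}}-\br{\cF_{\beta-1,\gamma}}$ are supported on the
weights~$\lambda_s$. With $u:=s^{q+1}$, their components of weight~$\lambda_s$
are, respectively,
\[
\frac{s^{-\gamma}u}{u-1}\,\kappa(A(0))_{\lambda_s}\qquad\text{and}\qquad
\frac{s^\beta}{1-u}\,\kappa(A(0))_{\lambda_s}.
\]
\end{lemma}

\begin{proof}
Outside~$\Sigma$, multiplication by~$\sigma_2$ is injective on~$\cE$. So the
first difference is the class of the $(\beta,\gamma)$-summand of
$\pi_*(\cE|_{D_2})$.

On~$D_2$ one has $a_j'=\bar x$ and $b=\rho\sigma_1^{q+1}$. Hence
$\cE|_{D_2}=\bigoplus_\gamma\cL_\gamma$, where $\cL_\gamma$ comes from the
functions $f(i,j)=\zeta^{-\gamma j}g_i$ and is the cokernel of
\begin{equation}\label{eq.L}
(g_i)\longmapsto(a_ig_{i+1}-\ell_ig_i),\qquad
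\ell_i:=\zeta^\gamma\bar x+\rho\eta^i\sigma_1^{q+1}.
\end{equation}
Here $\prod a_i=\prod\ell_i$ by~\eqref{eq.three}.

The $d$ summands of $\pi_*\cL_\gamma$, indexed by~$\beta$, have equal classes.
Indeed, multiplying by~$\sigma_1$, we see that two consecutive summands differ by
the cokernel of the scalar $(\zeta^{-\beta}-\zeta^\gamma)\bar x$ on
$D_1\cap D_2$. Outside~$\Sigma$, this cokernel is zero or the structure sheaf of
a complete intersection in~$\Phi$, and its class vanishes. Thus the first
difference is $d^{-1}\br{\pi_*\cL_\gamma}$.

We now compute $c_1(\cL_\gamma)$ on $D_2\smallsetminus\Sigma$. If
$P(\tau_1)=0$ at a point of this set, then $\tau_1\ne0$, and $c_0$ is determined
by~$\tau_1$. So this locus has dimension at most~$r$ and, as in
Lemma~\ref{lem.sum}, $\tau_1$ is a simple root of~$P$ at its generic points. At
each of them exactly one~$a_i$ and exactly one~$\ell_k$ vanish, and these two
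functions differ by a unit. Let $D_{ik}$ be the corresponding part of the divisor
of~$a_i$. On it, $\zeta^i\sigma_1=x_\nu$ for some~$\nu$. The equations of~$D_2$
then turn into $\sum_{l\ne\nu}x_l^{jd}=0$, $j\le r$, and
$x_\nu^m+q(\bar x/x_\nu)^d=0$, and $\ell_k=0$ selects one factor of the latter.
We obtain
\begin{equation}\label{eq.Dik}
\pi_*D_{ik}=A\bigl((q+1)(k-i)-\gamma\bigr).
\end{equation}

The bundle $\cL_\gamma$ is generated by global sections~$e_j$, $j\in\Z/d$,
subject to the relations $a_{j-1}e_{j-1}=\ell_je_j$. Where $P(\tau_1)\ne0$, it
has rank one and each~$e_j$ is a generator. At a generic point of~$D_{ik}$, the
sections $e_{i+1},\dots,e_{k-1}$ (in the cyclic order) are $a_i$ times a
generator, and the others are generators. The number of the former is the
residue $l\in[0,d)$ of $k-i-1$. Adding up the divisors of the $d$ sections, we
get $d\,c_1(\cL_\gamma)=\sum_{i,k}lD_{ik}$. By~\eqref{eq.Dik} and
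Riemann--Roch, the first difference equals
\[
\frac1d\sum_{l=0}^{d-1}l\,\kappa\Bigl(A\bigl((q+1)(l+1)-\gamma\bigr)\Bigr).
\]
It remains to use Lemma~\ref{lem.Aoki} and the identity
$\sum_{l=0}^{d-1}lu^l=d/(u-1)$.

On~$D_1$ one has $a_i=\bar x$ and $b=-\rho\sigma_2^{q+1}$. Up to sign, the
counterpart of~\eqref{eq.L} is
\[
(g_j)\longmapsto(a_j'g_{j-1}-\ell_j'g_j),\qquad
\ell_j':=\zeta^{-\beta}\bar x+\rho\eta^j\sigma_2^{q+1}.
\]
The divisor $a_j'=\ell_k'=0$ projects to $A((q+1)(k-j)+\beta)$. As the shift goes
in the opposite direction, its coefficient is the residue~$l$ of $j-k-1$. Hence
the second difference equals
\[
\frac1d\sum_{l=0}^{d-1}l\,\kappa\Bigl(A\bigl(\beta-(q+1)(l+1)\bigr)\Bigr).
\]
In weight~$\lambda_s$ this is $\kappa(A(0))$ times
$s^\beta u^{-1}/(u^{-1}-1)=s^\beta/(1-u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.W}}\label{proof.W}
In each nonzero weight, Lemmas~\ref{lem.sum} and~\ref{lem.differences} determine
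the functions $\br{\cF_{\beta,\gamma}}$ uniquely. They vanish in all nonzero
weights other than the~$\lambda_s$, and one checks directly that
\[
\br{\cF_{\beta,\gamma}}_{\lambda_s}
=-\frac{s^{\beta+1}+s^{-\gamma}u}{(1-s)(1-u)}\,\kappa(A(0))_{\lambda_s}.
\]
Since $\kappa(W_q)=12\br{\cF_{0,0}}$, the proposition follows.\qed

\section{Short Hodge weights}\label{S.weights}

In this section $m>1$ is prime to~$6$ and $p$ is its least prime divisor. The
use of primitive Dirichlet characters in problems of this kind goes back
to~\cite{KR} and~\cite{Aoki1}.

\begin{theorem}\label{th.weights}
Let $\lambda\ne0$ be a Hodge weight with $|\lambda|\le2p-2$, and assume that
$|\lambda|\le6$ if $35\mid m$. Then $\lambda=\lambda_{q,s}$ for an admissible
prime $q=|\lambda|-1$.
\end{theorem}

If $s^{q-1}=1$ for some $s\in\mu^*$, then $q\ge2p+1$. So a standard weight
$\lambda_{q,s}$ of length at most $2p-2$ has $q\le2p-3$, and $q$ is admissible.
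It is therefore enough to prove that $\lambda$ is standard.

\subsection{Two lemmas}

\begin{lemma}\label{lem.two}
If $q'\le2p-3$, the difference $\lambda_{q,s}-\lambda_{q',s'}$ is either zero or
of length at least~$2p$.
\end{lemma}

\begin{proof}
Let $C$ and~$C'$ be the sets formed by the summands in the definitions of the
two weights. Each consists of a coset, of $\mu_q$ or~$\mu_{q'}$, and one further
element. The length of the difference is at least
\[
|\lambda_{q,s}|+q'+1-2|C\cap C'|.
\]
Let $q=q'$ and $s\ne s'$. A common element can only arise from $s^{-q}=s'$ or
$s'^{-q}=s$. Both together would give $s^{q^2-1}=1$, which is impossible. Hence
the length is at least~$2q$.

Let $q\ne q'$. The two cosets have at most one common element~$t$. So
$|C\cap C'|\le2$, unless $t$ exists and $s'^{-1}=t^{-q'}$ lies in $\mu_qt$. The
latter would give $s^{q'+1}=1$, which is impossible. Thus the length is at least
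$|\lambda_{q,s}|+q'-3$. This is $q+q'-2\ge2p$ if $q<2p$, and it is at least
$3p-3$ otherwise.
\end{proof}

\begin{lemma}\label{lem.box}
Let $K_1,\dots,K_l$ be finite sets of sizes $k_1\le\dots\le k_l$. Let $f\ne0$ be
a sum of functions on $\prod K_i$, each independent of one of the variables.
Then the support of~$f$ has at least $k_1$ points, and at least one of the
following holds\textup:
\begin{enumerate}
\item $f$ takes the same nonzero value on more than half of a coordinate
line\textup;
\item for some $j\ge2$, a box $K_1\times\dots\times K_j\times\{\text{point}\}$
contains at least $k_1k_j/2$ points of the support.
\end{enumerate}
\end{lemma}

\begin{proof}
If $l=1$, then $f$ is constant. For $l\ge2$, consider the $k_l$ slices obtained
by fixing the last variable. The difference of two distinct slices satisfies the
hypothesis in $l-1$ variables. If some slice is zero, apply induction to a
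nonzero slice.

Otherwise the support has at least $k_l\ge k_1$ points. Let $g$ be a slice with
the smallest support, of size $w>0$. By induction, each slice different from~$g$
has support of size at least $\max(w,k_1-w)$. If (1) fails, at most half of the
slices are equal to~$g$. Then the total support has at least $k_1k_l/2$ points.
\end{proof}

\subsection{Proof of Theorem~\ref{th.weights}}
Let $M$ be the largest order of an element of the support of~$\lambda$. Let $f$
be the restriction of~$\lambda$ to the primitive $M$-th roots of unity, regarded
as an odd function on $(\Z/M)^\times$. We use induction on the pair
$(M,\sum|f|)$, ordered lexicographically.

Let $\chi$ be an odd primitive Dirichlet character modulo~$M$.
Multiply~\eqref{eq.Hodge} by $\chi(k)$ and sum over~$k$. The elements of order
less than~$M$ contribute zero. Since the Bernoulli number $B_{1,\chi}$ is
nonzero, $f$ is orthogonal to~$\chi$. Being odd, $f$ is also orthogonal to the
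even characters. Thus $f$ is a sum of functions each invariant under one of the
groups
\[
K_q:=\operatorname{Ker}\bigl[(\Z/M)^\times\to(\Z/(M/q))^\times\bigr],
\qquad\text{$q\mid M$ prime}.
\]
These groups have order $q-1$ or~$q$, and their product is direct. Apply
Lemma~\ref{lem.box} to a coset of $\prod K_q$ on which $f\ne0$.

In case~(2) there are primes $q<q'$ dividing~$M$ such that
\[
\tfrac12(p-1)(q'-1)\le\tfrac12|K_q|\,|K_{q'}|\le2|\lambda|\le4(p-1).
\]
Hence $(q,q')=(5,7)$, and then $2|\lambda|\le12$ by the assumption. So the whole
support of~$\lambda$ lies in one coset of $K_5K_7$. As the support is stable
under inversion, $-1\in K_5K_7$, and $M=35$. Now there are no elements of smaller
order, and the argument above also applies to the odd characters induced from
primitive characters~$\chi$ modulo~$5$ or~$7$. The Bernoulli number is multiplied
by $1-\chi(7)$ or $1-\chi(5)$, respectively. These factors are nonzero, because
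$7$ generates $(\Z/5)^\times$ and $5$ generates $(\Z/7)^\times$. Hence $f=0$, a
contradiction.

In case~(1), $\lambda$ takes one value, which can be assumed positive, on more
than half of the primitive $M$-th roots in a coset $\mu_qt$. This involves at
least $(q+1)/2$ elements. Since $f$ is odd, $M\ne q$. Thus $s:=t^q\ne1$, and the
coset is disjoint from its inverse. Put $\lambda':=\lambda-\lambda_{q,s}$. At
least half of the $q+1$ summands of $\lambda_{q,s}$ decrease the length, so
$|\lambda'|\le|\lambda|$. The sum $\sum|f|$ decreases strictly, and no larger
orders appear. By induction, $\lambda'$ is zero or standard.

In the latter case $\lambda'=-\lambda_{q',s'}$ with $q'\le2p-3$, as the negative
of a standard weight is standard. Then $|\lambda|\ge2p$ by Lemma~\ref{lem.two},
contrary to the assumption. Hence $\lambda=\lambda_{q,s}$.\qed

\section{Proof of the principal results}\label{S.proofs}

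Let $N:=n+2$. The class $h^{n/2}$ is a sum of $m$ standard subspaces. Hence, by
Lemma~\ref{lem.kappa}(2), a class~$z$ belongs to one of the sublattices under
consideration if and only if, for every maximal ideal $\fp\subset\Z[\omega]$,
the function $\kappa(z)$ lies in the $O$-span of the images of the generators.
Here $O$ is the localization at~$\fp$, as in \S\ref{s.operators}.

\subsection{Proof of Theorem~\ref{th.primitive}}\label{proof.primitive}
By Proposition~\ref{prop.weight}, the standard subspaces span $M_N(0)$. So they
generate the group of all~$z$ with $\kappa(z)$ supported on weight~$0$. This
group is primitive, which proves~(1).

For~(2), let $M_N^q\subset M_N$ consist of the functions supported on the
weights~$0$ and~$\lambda_s$, $s\in\mu_d\smallsetminus1$. By
Lemma~\ref{lem.Aoki} and Proposition~\ref{prop.W}, it contains the images of the
generators. As before, the next lemma completes the proof.\qed

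\begin{lemma}\label{lem.span}
The $O$-module $M_N^q$ is spanned by the images of the standard subspaces and of
the descendants of $A_q$ and~$W_q$.
\end{lemma}

\begin{proof}
Let $\fp\nmid m$. Differences of distinct $m$-th roots of unity are units, so
$M_N$ is the ring of all $O$-valued functions. The span in question is an ideal
of this ring. At each character of weight~$0$ or~$\lambda_s$, a standard
subspace or a descendant of~$A_q$ has a unit value, by
Lemmas~\ref{lem.kappa}(3) and~\ref{lem.Aoki}. The statement follows.

Let $\fp\mid m$. Then $6$ is a unit, and so is $1+t$ for each $t\in\mu_m$. Put
$\lambda_1:=0$. The function $g:=\sum_i(t_i-t_i^{-1})$ takes the value
$g_s:=s^{-1}-s$ in weight~$\lambda_s$, for all $s\in\mu_d$. The difference
$g_s-g_{s'}$ is a unit multiple of $s-s'$, whence
\begin{equation}\label{eq.d}
\prod_{s'\in\mu_d\smallsetminus s}(g_s-g_{s'})=\text{unit}\cdot d.
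\end{equation}

We claim that $w:=\kappa(W_q)$ satisfies
\begin{equation}\label{eq.optimal}
w_{\lambda_s}=\text{unit}\cdot d^{-1}v_{\lambda_s}\quad\text{for all $s\ne1$}.
\end{equation}
The functions $\kappa(A(0))_{\lambda_s}$ and $v_{\lambda_s}=v_{C_s}$ are
antisymmetric and supported on the orderings of~$C_s$. Hence
\[
\frac{\kappa(A(0))_{\lambda_s}}{(1-s)(1-s^{q+1})}=\varepsilon d^{-1}v_{\lambda_s}
\quad\text{for some $\varepsilon\in\Q(\omega)$}.
\]
By~\eqref{eq.vC}, the nonzero values of $v_{\lambda_s}$ have absolute value
\[
\frac{m^{q+1}}{q^{q/2}\,|1-s|^2\,|1-s^{q+1}|}.
\]
Comparing with Lemma~\ref{lem.Aoki}, we find $\varepsilon\bar\varepsilon=1$. On
the other hand, multiplying~$w$ by $\prod_{s'\ne s}(g-g_{s'})$ and
using~\eqref{eq.d}, we see that $dw_{\lambda_s}\in M_{q+1}(\lambda_s)$. By
Proposition~\ref{prop.weight}, the values of this function are $O$-multiples of
those of~$v_{\lambda_s}$. In view of Proposition~\ref{prop.W}, this means that
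$\varepsilon\in O$. The same holds at the conjugate ideal~$\bar\fp$, so
$\varepsilon^{-1}=\bar\varepsilon\in O$ as well. This proves~\eqref{eq.optimal}.

Now write $\mu_d=\{s_0=1,s_1,\dots,s_{d-1}\}$. Let $f\in M_N$ be supported on the
weights $\lambda_{s_0},\dots,\lambda_{s_j}$. We show by induction on~$j$ that
$f$ lies in the span; the case $j=0$ was treated above. Let $j>0$ and $s:=s_j$.
The function $f\prod_{i<j}(g-g_{s_i})$ belongs to $M_N(\lambda_s)$. By
Proposition~\ref{prop.weight},
\[
f_{\lambda_s}=\prod_{i<j}(g_s-g_{s_i})^{-1}\cdot Ev_{\lambda_s}
\]
for an elementary operator~$E$. The function
$f':=E\bigl(w\prod_{i>j}(g-g_{s_i})\bigr)$ lies in the span of the descendants
of~$W_q$, and it is supported on $\lambda_{s_0},\dots,\lambda_{s_j}$.
By~\eqref{eq.d} and~\eqref{eq.optimal}, $f'_{\lambda_s}$ is a unit multiple
of~$f_{\lambda_s}$. Subtracting a multiple of~$f'$ from~$f$ lowers~$j$.
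\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $z\in\Hdg(\Phi^n_m)$. The weight of any character has length at most
$N\le2p-2$, and $N\le6$ if $35\mid m$. By Lemma~\ref{lem.kappa}(5) and
Theorem~\ref{th.weights}, $\kappa(z)$ is supported on weight~$0$ and the weights
$\lambda_{q,s}$ with $q\le n+1$ admissible.

Let $\ell$ be the residue characteristic of~$\fp$. For a character~$\alpha$, let
$\alpha'$ be obtained by replacing each entry with its component of order prime
to~$\ell$. Use the idempotents of the prime-to-$\ell$ part of~$\mu_m^N$, which
have coefficients in~$O$. They split $\kappa(z)$ into a sum of functions
$f\in M_N$, each supported on the characters with a fixed~$\alpha'$.

For each summand, at most one prime~$q$ occurs among the weights. Indeed, a
character of weight~$\lambda_{q,s}$ contains a coset of~$\mu_q$, occupying a
set~$I$ of $q$ positions. For distinct $i,j\in I$, the ratio
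$\alpha_i'/\alpha_j'$ has order~$q$ if $q\ne\ell$, and order~$1$ if $q=\ell$.
Hence the sets~$I$ belonging to two different primes $q,q'$ share at most one
position. This would give $N\ge q+q'-1>2p-2$.

Thus each summand lies in $M_N(0)$ or in one of the modules~$M_N^q$, and
\S\ref{proof.primitive} applies.\qed

\subsection{Proof of Addendum~\ref{ad.necessary}}\label{proof.addendum}
Take $q=p$, an element $s\in\mu_d$ of prime order~$\ell$, and $\fp\mid\ell$. Let
$\alpha$ be an ordering of~$C_s$ followed by pairs $u_j,u_j^{-1}$. The standard
subspaces, and the descendants of Aoki's cycles for the other primes, vanish
at~$\alpha$. The nonzero values at~$\alpha$ of the descendants of~$A_p$ are all
unit multiples of $y\prod_j\varphi'(u_j)$, where $y\ne0$ is a value of
$\kappa(A(0))_{\lambda_s}$. By Proposition~\ref{prop.W}, the iterated cone
over~$W_p$ has a value of strictly smaller $\fp$-adic valuation.\qed

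\section{Examples}\label{S.examples}

\subsection{The fourfold of degree~$25$}
Here $q=d=5$. There are $182400$ characters of weight~$0$ and $4\cdot6!=2880$
characters of standard weight, so that $\Hdg(\Phi^4_{25})$ has rank $185281$. The
map $V\to\Phi^4_{25}$ has degree~$50$, the bundle~$\cE$ has rank~$5$, and $\cF$
is a sheaf of rank~$10$. At a character of standard weight, the value of~$W_5$ is
that of Aoki's cycle divided by~$\sqrt5$, up to a $5$-adic unit. The planes, the
translates of Aoki's surface, and the translates of~$W_5$ generate the Hodge
lattice.

\subsection{Beyond the range}\label{s.limits}
The bound $2p-2$ in Theorem~\ref{th.weights} cannot be raised to~$2p$. If
$m=p^3$ and $s$ has order~$p^2$, then $\lambda_{p,s}+\lambda_{p,s^p}$ is a Hodge
weight of length~$2p$ that is not standard. In dimension~$2p$, sums of two
standard weights appear for every composite~$m$. Proposition~\ref{prop.weight}
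still applies to these weights, but we have no counterpart of
Proposition~\ref{prop.W} for them. In particular, our method does not decide the
integral Hodge conjecture for~$\Phi^{10}_{25}$, nor for the excluded
variety~$\Phi^6_{35}$.

\begin{thebibliography}{99}

\bibitem{AMV}
E.~Aljovin, H.~Movasati, and R.~Villaflor Loyola,
\emph{Integral Hodge conjecture for Fermat varieties},
J. Symbolic Comput. \textbf{95} (2019), 177--184.

\bibitem{Aoki1}
N.~Aoki, \emph{On some arithmetic problems related to the Hodge cycles on the
Fermat varieties}, Math. Ann. \textbf{266} (1983), 23--54.

\bibitem{Aoki2}
N.~Aoki, \emph{Some new algebraic cycles on Fermat varieties},
J. Math. Soc. Japan \textbf{39} (1987), 385--396.

\bibitem{AS}
N.~Aoki and T.~Shioda, \emph{Generators of the N\'eron--Severi group of a Fermat
surface}, Arithmetic and geometry, Vol.~I, Progr. Math. \textbf{35},
Birkh\"auser, 1983, 1--12.

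\bibitem{BvS}
R.-O.~Buchweitz and D.~van Straten, \emph{An index theorem for modules on a
hypersurface singularity}, Mosc. Math. J. \textbf{12} (2012), 237--259.

\bibitem{Deg1}
A.~Degtyarev, \emph{Lines generate the Picard groups of certain Fermat
surfaces}, J. Number Theory \textbf{147} (2015), 454--477.

\bibitem{Deg2}
A.~Degtyarev, \emph{On the Picard group of a Delsarte surface}, arXiv:1307.0382.

\bibitem{DS}
A.~Degtyarev and I.~Shimada, \emph{On the topology of projective subspaces in
complex Fermat varieties}, J. Math. Soc. Japan \textbf{68} (2016), 975--996.

\bibitem{FK}
D.~Favero and T.~L.~Kelly, \emph{The Chern character of a coherent sheaf on a
smooth projective hypersurface}, arXiv:2609.12759.

\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GP}
A.~M.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the
$q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

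\bibitem{HUB}
J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen--Macaulay
modules over strict complete intersections},
J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem{KR}
N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat
curve}, Canad. J. Math. \textbf{30} (1978), 1183--1205.

\bibitem{Milnor}
J.~Milnor, \emph{Singular points of complex hypersurfaces},
Ann. of Math. Stud. \textbf{61}, Princeton Univ. Press, 1968.

\bibitem{MMRV}
M.~Miranda, H.~Movasati, L.~Rufino, and R.~Villaflor,
\emph{Lengths of Hodge characters in Fermat varieties}, arXiv:2609.27301.

\bibitem{OpenAI}
OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pham}
F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification
des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965), 333--367.

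\bibitem{Ran}
Z.~Ran, \emph{Cycles on Fermat hypersurfaces},
Compositio Math. \textbf{42} (1981), 121--142.

\bibitem{SSvL}
M.~Sch\"utt, T.~Shioda, and R.~van Luijk, \emph{Lines on Fermat surfaces},
J. Number Theory \textbf{130} (2010), 1939--1963.

\bibitem{Shioda}
T.~Shioda, \emph{The Hodge conjecture for Fermat varieties},
Math. Ann. \textbf{245} (1979), 175--184.

\end{thebibliography}

\end{document}
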